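\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{fct}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\renewcommand\qedsymbol{$\boldsymbol{\dashv}$}
\newcommand\Norm{{|\!|\!|}}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Fin{\mathrm{Fin}}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\real{\mathbb R}
\newcommand\bfa{\boldsymbol a}

\begin{document}

\begin{center}
{\large\bf ON THE EXISTENCE OF STRONG ASYMPTOTIC MODELS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\small{\bf Keywords:} asymptotic models, Hindman-Milliken
Theorem, idempotent ultrafilters, types, renormings.}
\smallskip

\noindent{\small{\bf Mathematics Subject Classification:} {\bf 46B06
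05D10} 46B03 46B45}

\section*{Abstract}

Halbeisen and Odell obtained strong asymptotic models of a Banach
space by diagonalizing over infinitely many applications of the
Hindman-Milliken Theorem. We give a short proof which uses no
partition theorem. To each unfinished block sequence we attach a
seminorm that is unchanged, in the limit, when one more block is
added. The theorem follows by summing the errors. We also give a short
proof of their renorming theorems for reflexivity and for $\ell_1$.

\setcounter{section}{-1}

\section{Introduction}

Antoine~Brunel and Louis~Sucheston \cite{BS} showed with Ramsey's
Theorem that the norms of linear combinations of a basic sequence can
be stabilized along a subsequence. The limit is a spreading model.
Lorenz~Halbeisen and Edward~Odell \cite{HO} let each summand come from
its own row of an array, and called the limit an asymptotic model.
Their main theorem \cite[Theorem~3.3]{HO} gives a much stronger
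convergence. Here the summands are indexed by finite sets, and the
norms are stabilized over all finite unions of the blocks of one
sequence. Cory~Krause \cite{Krause} later used their technique for
block bases with constant coefficients.

The proof in \cite{HO} quotes the theorem of Keith~Milliken
\cite{Milliken} and Alan~Taylor \cite{Taylor}, which extends that of
Neil~Hindman \cite{Hindman}. If one inserts an ultrafilter proof of
the quoted theorem (cf.\ \cite{BH}, or the variants in \cite{DGL} and
\cite{CZ}), one gets the shortest complete argument known to us. It
has four steps.
\begin{enumerate}
\item Find an idempotent ultrafilter.
\item Prove the Milliken-Taylor Theorem, for one length and one finite
coloring, by a recursion which keeps all partial configurations in the
right color.
\item Discretize the coefficients and the values of the norm, and
apply step~(2) to every length and every coefficient vector of a net.
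\item Diagonalize through the resulting tower of partitions.
\end{enumerate}
We keep step~(1), with its proof, and replace the other three by a
single recursion. This recursion is simpler than the one in step~(2),
since it has no induction hypothesis to preserve: the identity which
allows the next choice holds at \emph{every} configuration. All
lengths and all coefficients are treated together, no coloring is
introduced, and a block once chosen is never altered.

Several ideas are borrowed. The existence of idempotents is due to
Numakura \cite{Numakura} and Ellis \cite{Ellis}, and their use for
Hindman's Theorem to Galvin and Glazer (see \cite{Comfort}, and
\cite{FK} for further developments). Completing a finite configuration
by ideal elements is the device behind the proofs of the
Milliken-Taylor Theorem in \cite{DGL} and \cite{CZ}, which are the
closest relatives of our argument. Iterated ultrafilter limits of
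norms are familiar from Krivine and Maurey \cite{KM}. What we add is
to use these limits as the values of the configurations, so that the
whole stabilization becomes one telescoping sum.

One index in the statement of \cite[Theorem~3.3]{HO} needs correction.
The estimate for length $n$ is printed for sequences which begin at or
after the \emph{integer} $n$. It has to be read for those which begin
at or after the $n$th \emph{block}. The latter is what the proof in
\cite{HO} yields and what is used in \cite[(3.4.3)]{HO}, and it is
what we prove. The former is false (Example~\ref{exa:index}).

Section~\ref{sec:limits} provides the idempotent limit, and
Section~\ref{sec:models} contains the proof of the main theorem. In
Section~\ref{sec:renorm}, which is not needed for the main theorem, we
shorten the proofs of the renorming results
\cite[Theorems~4.5 and~4.8]{HO}. Section~\ref{sec:examples} consists
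of two examples.

Our notation is close to that of \cite{HO}. We write
$\omega=\{0,1,\ldots\}$, and $\Fin$ for the set of non-empty finite
subsets of $\omega$. For $F,G\in\Fin$, $F<G$ means $\max F<\min G$. An
infinite {\bf special partition} is a sequence $P$ of {\bf blocks}
$P(0)<P(1)<\ldots$ in $\Fin$. By $\la P\ra^n$ we denote the set of
sequences $s(0)<\ldots<s(n-1)$ in $\Fin$ whose terms are unions of
blocks of $P$. Spaces are real, $B_X$ is the closed unit ball of $X$,
and $[-1,1]^n$ is regarded as a subset of the space $c_{00}$ of
finitely supported sequences.

\section{Idempotent Limits}\label{sec:limits}

A bounded real function $g$ has a limit $\lim_{F\to\cU}g(F)$ along any
ultrafilter $\cU$ on its domain. We need two standard facts about such
limits.

\begin{fct}\label{fct:uniform}
If real functions on a compact metric space have a common Lipschitz
constant and converge pointwise along an ultrafilter, then they
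converge uniformly along it.
\end{fct}

(The limit has the same Lipschitz constant, and the convergence is
uniform on a finite $\delta$-dense set for every $\delta>0$.)

\begin{lem}\label{lem:idem}
There is an ultrafilter $\cU$ on $\Fin$ which contains all the sets
$T_k:=\{F:\min F\ge k\}$ and satisfies, for every bounded
$g:\Fin\to\real$,
\begin{equation}\label{eq:idem}
\lim_{F\to\cU}\,\lim_{G\to\cU}g(F\cup G)=\lim_{F\to\cU}g(F)\,.
\end{equation}
\end{lem}

\begin{proof}
The ultrafilters containing every $T_k$ form a non-empty compact
Hausdorff space $\Gamma$, with basic open sets $\{\cU:A\in\cU\}$. For
$\cU,\cV\in\Gamma$ define the ultrafilter $\cU\cV$ by
$$A\in\cU\cV\iff\big\{F:\{G:F\cup G\in A\}\in\cV\big\}\in\cU\,.$$
It lies in $\Gamma$ because each $T_k$ is closed under unions, and for
fixed $\cV$ it depends continuously on $\cU$. The formula
$$\lim_{H\to\cU\cV}g(H)=\lim_{F\to\cU}\,\lim_{G\to\cV}g(F\cup G)$$
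holds for indicator functions by definition, and hence for all bounded
$g$. It shows that the product is associative, and that we need only
find $\cU$ with $\cU\cU=\cU$.

By compactness and Zorn's Lemma, $\Gamma$ has a minimal non-empty
closed subsemigroup $M$. Take $\cU\in M$. Then $M\cU$ is a compact
subsemigroup of $M$, so $M\cU=M$. Hence the closed subsemigroup
$\{\cV\in M:\cV\cU=\cU\}$ is non-empty. It therefore equals $M$, and
in particular it contains $\cU$.
\end{proof}

\section{Strong Asymptotic Models}\label{sec:models}

The proof uses only that the vectors are bounded, so we state the
result in that generality.

\begin{thm}\label{thm:main}
Let $X$ be a normed space, let $v_i:\Fin\to B_X$ $(i\in\omega)$ be
arbitrary maps, and let $\eps_n\downarrow0$. Then there is an infinite
special partition $P$ such that
$$\bigg|\Big\|\sum_{i<n}b_i\,v_i\big(s(i)\big)\Big\|-
\Big\|\sum_{i<n}b_i\,v_i\big(t(i)\big)\Big\|\bigg|<\eps_n$$
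whenever $n\ge1$, $b\in[-1,1]^n$, $s,t\in\la P\ra^n$ and
$\min s(0),\min t(0)\ge\min P(n)$.
\end{thm}

\begin{proof}
All limits are taken along the ultrafilter $\cU$ of
Lemma~\ref{lem:idem}.

A {\bf position} is a sequence $w=(w_0,\ldots,w_m)$ of finite subsets
of $\omega$, of which only the last may be empty. We think of $w_m$ as
unfinished, and we start from $o:=(\emptyset)$. A set $F\in\Fin$
allows two {\bf moves} from $w$. The first adds $F$ to the last term,
and the second also finishes that term:
$$w'_F:=(w_0,\ldots,w_{m-1},w_m\cup F)\,,\qquad
w''_F:=(w_0,\ldots,w_{m-1},w_m\cup F,\emptyset)\,.$$
For $b\in c_{00}$ put
$$N_w(b):=\lim_{F_m}\cdots\lim_{F_r}
\Big\|\sum_{i<m}b_iv_i(w_i)+b_mv_m(w_m\cup F_m)
+\sum_{m<i\le r}b_iv_i(F_i)\Big\|\,,$$
where $r>m$ is so large that $b_i=0$ for $i>r$. The choice of $r$ does
not matter, and $N_w$ is a seminorm with $N_w(b)\le\sum|b_i|$.

\smallskip\noindent{\sc Claim:} For every position $w$ and every $k$
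we have, uniformly on $[-1,1]^k$,
$$\lim_F N_{w'_F}=\lim_F N_{w''_F}=N_w\,.$$

Fix $b$ and let $g(F):=N_{w''_F}(b)$. By definition,
$$N_w(b)=\lim_F g(F)\qquad\text{and}\qquad
N_{w'_F}(b)=\lim_G g(F\cup G)\,.$$
So \eqref{eq:idem} gives both equalities at $b$. All the seminorms are
$1$-Lipschitz for the $\ell_1$ norm, and the claim follows from
Fact~\ref{fct:uniform}.

\smallskip
Suppose that the blocks $P(j)$, $j<k$, have been chosen. Let $W_k$
consist of $o$ and of all positions reached from $o$ by moves with
some of these blocks, taken in increasing order and each at most once.
Since $W_k$ is finite, the claim shows that $\cU$ contains the set of
all $F$ such that
\begin{equation}\label{eq:step}
|N_{w'_F}-N_w|,\ |N_{w''_F}-N_w|<2^{-k-1}\eps_k
\quad\text{on $[-1,1]^k$, for all $w\in W_k$.}
\end{equation}
As $\cU$ contains every $T_l$, some such $F$ lies beyond the earlier
blocks. Let this be $P(k)$.

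Now let $n$, $b$ and $s$ be as in the theorem. Starting from $o$, move
with the blocks $P(k)$ that make up $s$, in increasing order. Use the
second move for the last block of each $s(i)$, and the first move
otherwise. We arrive at $w=(s(0),\ldots,s(n-1),\emptyset)$, where
$N_w(b)=\|\sum_{i<n}b_iv_i(s(i))\|$. Each block $P(k)$ used has
$k\ge n$ and is added to a position in $W_k$. Thus, by
\eqref{eq:step},
$$\bigg|\Big\|\sum_{i<n}b_i\,v_i\big(s(i)\big)\Big\|-N_o(b)\bigg|
<\sum_{k\ge n}2^{-k-1}\eps_k\le\frac{\eps_n}2\,.$$
The same holds for $t$, and the theorem follows.
\end{proof}

To recover the setting of \cite{HO}, recall that
$(x^i_j)_{i,j\in\omega}$ is a {\bf strong $\boldsymbol K$-basic array}
if each row $(x^i_j)_{j\in\omega}$ is normalized and $K$-basic and if,
for $m\le j_0<\ldots<j_m$, any non-zero vectors
$y_i\in\operatorname{span}\{x^i_j:j_i\le j<j_{i+1}\}$, $i<m$, form a
$K$-basic sequence. For $F=\{j_0<\ldots<j_{l-1}\}$ and a scalar
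sequence $\bfa$ whose first $l$ terms are not all zero, put
$$x^i(F,\bfa):=\frac{\sum_{q<l}a_qx^i_{j_q}}
{\big\|\sum_{q<l}a_qx^i_{j_q}\big\|}\,.$$

\begin{cor}[{\cite[Theorem~3.3]{HO}}]\label{cor:HO}
Let $(x^i_j)$ be a strong $K$-basic array in a Banach space, and let
$\eps_n\downarrow0$. For $i\in\omega$ and $F\in\Fin$ let $\bfa^i_F$ be
a scalar sequence with at least $|F|$ terms, the first $|F|$ of which
are not all zero. Then there is an infinite special partition $P$ such
that
$$\bigg|\Big\|\sum_{i<n}b_i\,x^i\big(s(i),\bfa^i_{s(i)}\big)\Big\|-
\Big\|\sum_{i<n}b_i\,x^i\big(t(i),\bfa^i_{t(i)}\big)\Big\|\bigg|
<\eps_n$$
whenever $n\ge1$, $b\in[-1,1]^n$, $s,t\in\la P\ra^n$ and
$\min s(0),\min t(0)\ge\min P(n)$.
\end{cor}

\begin{proof}
Take $v_i(F):=x^i(F,\bfa^i_F)$.
\end{proof}

\begin{rmk}
The norm of the resulting strong asymptotic model is $N_o$, so it is
known before $P$ is chosen. One may also ask that the blocks of $P$ be
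unions of blocks of a given $Q$, as in \cite[(3.4.2)]{HO}. For this,
apply the theorem to the maps $F\mapsto v_i(\bigcup_{j\in F}Q(j))$ and
then replace $P(k)$ by $\bigcup_{j\in P(k)}Q(j)$.
\end{rmk}

\section{Renormings}\label{sec:renorm}

The next result contains Theorems~4.5 and~4.8 of \cite{HO}. In
part~b) we need no basis and no assumption of block structure.

\begin{thm}\label{thm:renorm}
Every separable Banach space $X$ has an equivalent norm
$\Norm\cdot\Norm$ such that the following hold for all
$\Norm\cdot\Norm$-normalized sequences $(x_m)$ and $(y_n)$.
\begin{itemize}
\item[a)] If $\lim_m\lim_n\Norm x_m+y_n\Norm=2$, then $(x_m)$ is not
weakly null. If in addition $(x_m)$ is basic, then $X$ is not
reflexive.
\item[b)] If $\lim_m\lim_n\Norm x_m\pm y_n\Norm=2$ for both signs,
then a subsequence of $(x_m)$ is equivalent to the unit vector basis
of $\ell_1$.
\end{itemize}
\end{thm}

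The case $x_n=y_n$ is due to Odell and Thomas~Schlumprecht \cite{OS},
who sum the norms $\big\|x+\|x\|c\big\|+\big\|x-\|x\|c\big\|$, with
weights, over a dense set of vectors $c$. For two sequences the
difficulty is to show that they generate the same type. In \cite{HO}
this takes three successive renormings. One is enough if we replace
the symmetrized expression by a one-sided one and then use the
classical device of summing squares (cf.\ \cite[Chapter~II]{DGZ}).

For $c,x\in X$ let
$$p_c(x):=\big\|x+\|x\|c\big\|+\|x\|\,\|c\|\,.$$
The function $\varphi(x,t):=\|x+tc\|+t\|c\|$ is subadditive on
$X\times\real$ and non-decreasing in $t$. Therefore
$$p_c(x+y)=\varphi(x+y,\|x+y\|)\le\varphi(x+y,\|x\|+\|y\|)
\le p_c(x)+p_c(y)\,.$$
Moreover, $p_c$ is positively homogeneous and
$\|x\|\le p_c(x)\le(1+2\|c\|)\|x\|$. Take a countable dense set
$C\subseteq X$ containing $0$, and weights $\lambda_c>0$ with
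$\sum_{c\in C}\lambda_c(1+2\|c\|)^2<\infty$. By Minkowski's inequality,
$$\Norm x\Norm:=\Big(\sum_{c\in C}\lambda_c
\big(p_c(x)^2+p_c(-x)^2\big)\Big)^{1/2}$$
is an equivalent norm. From now on, limits in $m$ and $n$ are taken
along a fixed free ultrafilter on $\omega$. They agree with the
ordinary limits when those exist.

\begin{lem}\label{lem:type}
If $\Norm x_m\Norm=\Norm y_n\Norm=1$ for all $m,n$ and
$\lim_m\lim_n\Norm x_m+y_n\Norm=2$, then for all $z\in X$,
$$\lim_m\|z+x_m\|=\lim_n\|z+y_n\|
=\lim_m\lim_n\big\|z+\tfrac12(x_m+y_n)\big\|\,.$$
\end{lem}

\begin{proof}
By subadditivity,
$$D_c(x,y):=2p_c(x)^2+2p_c(y)^2-p_c(x+y)^2
\ge\big(p_c(x)-p_c(y)\big)^2\ge0\,.$$
Since
$$\sum_{c\in C}\lambda_c\big(D_c(x_m,y_n)+D_c(-x_m,-y_n)\big)
=4-\Norm x_m+y_n\Norm^2\,,$$
we get $\lim_m\lim_nD_c(x_m,y_n)=0$ for each $c\in C$. Hence
$$\lim_mp_c(x_m)=\lim_np_c(y_n)
=\lim_m\lim_np_c\big(\tfrac12(x_m+y_n)\big)\,.$$
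For $c=0$ this says that $\|x_m\|$, $\|y_n\|$ and
$\|\frac12(x_m+y_n)\|$ have a common limit $a$, which is positive. So
for any $c\in C$ we may replace $p_c(x)$ by $\|x+ac\|+a\|c\|$ in all
three limits. This proves the lemma for $z\in aC$, and by density for
all $z$.
\end{proof}

What remains is a form of the argument of Bernard~Maurey \cite{Maurey}
and Haskell~Rosenthal for $\ell_1$-types (cf.\ \cite[Lemma~2.3]{OS}).

\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
Define a seminorm on $X\times\real$ by $\tau(z,t):=\lim_m\|z+tx_m\|$,
and let $a:=\tau(0,1)>0$. By Lemma~\ref{lem:type} and scaling, also
$\tau(z,t)=\lim_n\|z+ty_n\|$. The convex function
$\alpha\mapsto\lim_m\tau(z+\alpha x_m,1-\alpha)$ has the value
$\tau(z,1)$ at $0$, at $1$ and, by the lemma, at $\frac12$. So it is
constant on $[0,1]$. By homogeneity,
\begin{equation}\label{eq:tau}
\lim_m\tau(z+\alpha x_m,t)=\tau(z,|\alpha|+t)
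\end{equation}
for all $z\in X$ and $\alpha,t\ge0$. In case~b) the lemma also applies
to $(x_m)$ and $(-y_n)$, and gives $\tau(z,t)=\tau(-z,t)$. Then
\eqref{eq:tau} holds for $\alpha<0$ as well.

Let $J:=[0,1]$ in case~a) and $J:=[-1,1]$ in case~b). By
\eqref{eq:tau} and Fact~\ref{fct:uniform} we can choose, term by term,
a subsequence $(z_k)$ of $(x_m)$ such that
$$\bigg|\tau\Big(\sum_{i\le k}\alpha_iz_i,\,t\Big)
-\tau\Big(\sum_{i<k}\alpha_iz_i,\,|\alpha_k|+t\Big)\bigg|
<2^{-k-2}a$$
for all $\alpha_0,\ldots,\alpha_k\in J$ and $t\in[0,1]$. Given
$\alpha_0,\ldots,\alpha_r\in J$ with $\sum|\alpha_i|=1$, use this for
each $k\le r$ with $t=\sum_{k<i\le r}|\alpha_i|$. The differences
telescope, and so
$$\Big\|\sum_{i\le r}\alpha_iz_i\Big\|
=\tau\Big(\sum_{i\le r}\alpha_iz_i,\,0\Big)
>\tau(0,1)-\frac a2=\frac a2\,.$$
This proves~b). In case~a) it shows that $0$ is not in the closed
convex hull of $(z_k)$, so $(x_m)$ is not weakly null by the
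Hahn-Banach Theorem. Finally, a bounded basic sequence in a reflexive
space is weakly null, because each of its weak cluster points lies in
its closed span and has all coordinates zero.
\end{proof}

\section{Two Examples}\label{sec:examples}

In both examples $(u_j)$ is the unit vector basis of $c_0$, and every
row of the array is the same normalized basic sequence $(x_j)$. Such
an array is strong basic, since passing to a block basis does not
increase the basis constant.

\subsection{Can the Threshold Be Lowered?}

\begin{exa}\label{exa:index}
Corollary~\ref{cor:HO} fails if $\min P(n)$ is replaced by $n$.
\end{exa}

\begin{proof}
Let $\theta_j:=2^{-j-1}$ and $x_j:=(\theta_j,(1-\theta_j)u_j)$ in
$\real\oplus_1c_0$. This sequence is normalized, and it is $4$-basic
because $\frac12\max|c_j|\le\|\sum c_jx_j\|\le2\max|c_j|$. For $j<l$
we have $\|x_j+x_l\|=1+\theta_j$. Take $\eps_n:=\theta_n/2$ and
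$\bfa^i_F:=(1,0,0,\ldots)$, so that $x^i(F,\bfa^i_F)=x_{\min F}$.

Given any $P$, let $n:=\min P(2)\ge2$, $b:=(1,1,0,\ldots,0)$,
$s:=(P(2),\ldots,P(n+1))$ and $t:=(P(3),\ldots,P(n+2))$. Then
$\min s(0),\min t(0)\ge n$, but the two norms differ by
$\theta_n-\theta_{\min P(3)}\ge\eps_n$.
\end{proof}

\subsection{How Much Combinatorics Is Needed?}

Lemma~\ref{lem:idem} can only be replaced by an argument strong enough
to prove Hindman's Theorem.

\begin{exa}
Corollary~\ref{cor:HO} implies that every $\chi:\Fin\to\{-1,1\}$ is
constant on the finite unions of the blocks of some infinite special
partition.
\end{exa}

\begin{proof}
Let $x_j:=u_0+\ldots+u_j$ be the summing basis of $c_0$. Put
$\bfa^0_F:=(\chi(F),0,\ldots)$ and $\bfa^i_F:=(1,0,\ldots)$ for $i>0$,
and let $\eps_n:=2^{-n}$. For $n=2$ and $b=(1,1)$, the norm attached
to $s$ is $2$ if $\chi(s(0))=1$, and $1$ otherwise. Hence $\chi$ is
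constant on the finite unions of $P(2),P(3),\ldots$
\end{proof}

\end{document}
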